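# Resummation of $ZZ$-threshold logarithms in the signal-background interference of $gg(\to h^*)\to ZZ$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate NNLO predictions for the interference in $gg(\to h^*)\to ZZ$ depend on the unknown three-loop background amplitude. We determine its logarithmic contribution at the $ZZ$ threshold, near which the interference is largest. A double parton scattering pinch generates logarithms of the $Z$ velocity $\beta$. At leading order the logarithm is imaginary and does not interfere, but QCD corrections rotate its phase. We factorize these logarithms to all orders and resum them at NNLL accuracy. This gives all four logarithms of the NNLO interference hard function, from $\ln^4\beta$ to $\ln\beta$, in closed form, and leaves one unknown constant at threshold. For the inclusive cross section we obtain all logarithms at NLO and the two highest at NNLO.

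## 1 Introduction

Off-shell Higgs production in the $ZZ$ channel probes the Higgs couplings independently of the total width. Combined with the on-shell rate, it constrains the width [1–3]. The destructive interference with the continuum process $gg\to ZZ$ exceeds the pure signal, and its magnitude peaks at $M_{ZZ}\approx200$ GeV, just above the $ZZ$ threshold. Its QCD corrections are therefore needed in this region.

Li, Li, Shao and Wang [4] obtained approximate NNLO and soft-gluon resummed predictions for the interference; see also ref. [5]. They modelled the unknown two- and three-loop constants $\delta_{1,2}$ of the background by those of the signal. With their default choice, the signal and interference $K$-factors coincide.

The two-loop amplitudes are now known [6–8]. The interference has been computed at NLO [9–11], and the NLO calculation has been completed with the full top-mass dependence [12]; ref. [13] gives a recent review. The two $K$-factors turn out to differ near threshold. Ref. [10] finds $K_{\rm int}\approx2.5$ there and $1.5$ at $M_{ZZ}=2m_t$, and traces the rise to the massless quark loops. To our knowledge the three-loop amplitude has not been computed.

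The massless box has a double parton scattering (DPS) singularity when the $Z$ bosons have no transverse momentum. Gaunt and Stirling showed that it is logarithmic [14]. Bhattacharya recently studied this singularity in two-loop amplitudes, for $gg\to AA$ near threshold [15] and for processes that include $gg\to ZZ$ [16]. These are the closest earlier works. Our two-loop amplitude logarithms concern the same limit. We do not claim them as new, and we have not compared them with ref. [16] term by term.

Here we go to three loops and to all orders. At threshold the whole angular range lies in the DPS region. We show that the DPS contribution has a calculable phase, and that a single one-loop calculation then fixes every threshold logarithm of the NNLO interference hard function. We also include real radiation.

The method builds on the treatment of multiple hard scattering in impact-parameter space [17–19], on transverse-momentum-dependent wave functions [20–22], and on the collinear anomaly [23]. We work order by order in perturbation theory, using the expansion by regions and soft-collinear effective theory (SCET).

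Section 2 derives the resummation formula, and section 3 expands it to NNLO. Section 4 evaluates the coefficients, and section 5 concludes. The one-loop calculation is in appendix A.

## 2 Resummation formalism

We take five massless flavours and on-shell $Z$ bosons, at lowest order in the electroweak couplings. We write
$$m=m_Z,\qquad s=M_{ZZ}^2,\qquad \beta=\sqrt{1-4m^2/s},\qquad P=\beta\sqrt s/2 ,$$
so that $P$ is the $Z$ momentum in the pair rest frame. Let $\mathcal M_h$ and $\mathcal M_c$ be the virtual signal and continuum amplitudes for $g(p_1)g(p_2)\to ZZ$, and define
$$\rho=\frac{\big\langle\sum\mathcal M_h^*\mathcal M_c\big\rangle}{\sum|\mathcal M_h|^2}=\sum_{n\ge0}a^n(m)\,\rho_n,\qquad a(\mu)=\frac{\alpha_s(\mu)}{4\pi}.\tag{2.1}$$
The sums run over colours and polarizations, and the brackets average over the direction of $\vec P$.

Both amplitudes have the same infrared factor, so $\rho$ is finite and scale independent. The interference hard function is $2\,{\rm Re}\,\rho$ times that of the signal. The default choice of ref. [4] amounts to $\rho=\rho_0$, and $\rho_{1,2}$ carry the information in $\delta_{1,2}$.

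**Regions.** At a pinch of the loop integrals, the on-shell lines describe a classical process [24]. Top quarks cannot be on shell for $s<4m_t^2$. Each incoming gluon can only split into collinear partons, and the two jets meet at one point. Massless partons that leave this point in different directions never meet again, and parallel ones cannot form a massive boson.

Both $Z$ bosons are therefore created at the collision point, from either one hard vertex or two. A single hard vertex gives a Taylor series in $\vec P$. With two vertices, each absorbs partons from both jets, so the $Z$ bosons have no transverse momentum. This is the DPS pinch, and it is the only source of non-analytic terms as $\beta\to0$.

Near the pinch there are collinear modes of scaling $m(1,\beta^2,\beta)$ and $m(\beta^2,1,\beta)$, and soft modes of scaling $m(\beta,\beta,\beta)$. Modes of lower virtuality give scaleless integrals. No coloured particle reaches the final state, so all soft exchanges are initial-state interactions. Their contours are not trapped in the Glauber region, and past-pointing Wilson lines describe them.

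At leading power each vertex absorbs one parton from each jet. Two on-shell gluons cannot produce a $Z$, by the Landau–Yang theorem. Both vertices are thus $q\bar q\to Z$, described by the SCET current $C_V\,\bar\chi_2\gamma_\perp^\mu U\chi_1$. Here $U=S_2^\dagger S_1$ is a product of soft Wilson lines. The $Z$ momenta fix the quark momentum fractions to $x=\frac12+O(\beta)$, so there is no convolution in $x$.

Let $y$ be the transverse distance between the vertices. The three sectors decouple, which gives
$$\mathcal M_c^{\mu\nu}\Big|_{\rm DPS}\propto\;\mathcal C\int d^2y\;e^{-iP_T\cdot y}\;\frac{{\rm Tr}\big[\gamma_\perp^\mu\,\psi_1(y)\,\gamma_\perp^\nu\,\psi_2(-y)\big]}{S(y)},\tag{2.2}$$
where
$$\psi_1(y)\,T^a=\int dt\,e^{ixt\,p_1\cdot p_2}\langle0|{\rm T}\,\chi_1(tp_2+y)\bar\chi_1(0)|g^a(p_1)\rangle,$$
$$S(y)=\frac{\langle0|{\rm T}\,{\rm Tr}[U(y)T^aU^\dagger(0)T^a]|0\rangle}{N_cC_F}.\tag{2.3}$$
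The factor $\mathcal C$ is $C_V^2(-m^2,\mu)$, averaged over flavours with the $Z$ couplings as weights. The soft function is in the denominator because each $\psi_i$ contains one copy of it in the regularization used below [25].

Chirality and rotational invariance allow two structures in $\psi_i$, namely $\not p_i\,e_i\!\cdot y$ and $\not p_i[\not e_i,\not y]$, where $e_i$ is the gluon polarization. Charge conjugation makes the coefficient of the first odd under $x\to1-x$, so it vanishes at threshold. All corrections therefore multiply the lowest-order integrand by a scalar function. We denote the ratio of $\psi_1\psi_2/S$ to its lowest-order value by $W(y)$.

**Normalization.** Let $v$ be the Higgs vacuum expectation value, and define
$$g_Z=\frac{2m}{v},\qquad Q=\sum_f(g_{L,f}^2+g_{R,f}^2)=\frac54-\frac73s_W^2+\frac{22}9s_W^4 .$$
The mixed vector-axial terms cancel by charge conjugation.

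In the crossed box write $k=\xi_1p_1+\xi_2p_2+k_\perp$, so that $d^4k=\frac s2\,d\xi_1d\xi_2\,d^2k_T$. Integrating the two propagators adjacent to gluon 1 over $\xi_2$ gives $2\pi i/(sk_T^2)$. Their numerator is $\not p_1\sigma_1(k)$, with $\sigma_i(k)=\frac12[\not e_i,\not k_\perp]$. The same holds for gluon 2. Adding both orientations of the loop gives
$$i\,g_{\mu\nu}\mathcal M_c^{\mu\nu}=\frac{g_s^2g_Z^2Q}{4s}\,\delta^{ab}\int\frac{d^2k_T}{(2\pi)^2}\,\frac{{\rm Tr}[\gamma_\perp^\mu\not p_1\sigma_1(k)\gamma_{\perp\mu}\not p_2\sigma_2(k-P)]}{k_T^2\,(k_T-P_T)^2}.\tag{2.4}$$
The part of the trace that interferes with the signal is $2s\,k_T\!\cdot\!(k_T-P_T)\,e_1\!\cdot\!e_2$. In $y$ space, eq. (2.4) then becomes
$$\frac12\,\alpha_sg_Z^2Q\,\delta^{ab}\,e_1\!\cdot\!e_2\int\frac{dy^2}{y^2}\,J_0(P_Ty).$$

In the same conventions the signal amplitude is
$$\mathcal M_h=\frac{\alpha_sF_t\,s\,m^2}{3\pi v^2(s-m_h^2)}\,\delta^{ab}\,(e_1\!\cdot\!e_2)(e_3^*\!\cdot\!e_4^*)\,C_h .\tag{2.5}$$
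Here $C_h=1+O(a)$ is the hard coefficient of ref. [4]. The one-loop top form factor $F_t$ is real and tends to 1 for $m_t\to\infty$.

At threshold $\sum|e_3\cdot e_4|^2=3$, and the angular average of $J_0(P_Ty)$ is $\sin(Py)/(Py)$. Distances below a fixed $y_0\sim1/m$ give terms analytic in $P$, which we combine with the hard region into a constant $\rho_{\rm hard}$. Terms odd in $\vec P$ average to zero. We obtain
$$\boxed{\;\rho=-i\,r\int_{y_0^2}^\infty\frac{dy^2}{y^2}\,\frac{\sin Py}{Py}\,G(y)+\rho_{\rm hard}+O(\beta^2\ln^k\!\beta)\;}\tag{2.6}$$
with
$$G=\frac{\mathcal C\,W}{C_h},\qquad r=\frac{2\pi Q}{F_t}\Big(1-\frac{m_h^2}{4m^2}\Big).\tag{2.7}$$
Since $\rho$ is finite for all $P$, the function $G$ is finite at $y\ne0$. Its three factors can thus be replaced by their $\overline{\rm MS}$ values.

At lowest order $G=1$, and the logarithm is imaginary. **The logarithms in the interference come entirely from ${\rm Im}\,G$.**

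**Rapidity logarithms and the phase.** We damp each gluon field on a Wilson line along $p_i$ by $e^{-\delta_i|t|}$ [25]. From here on $\delta_{1,2}$ denote these regulators. The eikonal denominators of $\psi_1$ then have the form $\xi+\hat\delta_1$, where $\xi$ is a momentum fraction and $\hat\delta_1=2i\delta_2/s$. Likewise $\hat\delta_2=2i\delta_1/s$.

Two facts fix the phase of $W$.

1. In light-front perturbation theory, every gluon absorbed by a Wilson line has $\xi>0$. Every multi-parton intermediate state has positive invariant mass, while the incoming gluon is massless. No denominator changes sign, so the ratio of $\psi_i$ to its lowest-order value $\psi_i^{(0)}$ is real for real positive $\hat\delta_i$.
2. No two points on the contour of $S$ are timelike separated. Time ordering is then immaterial, and $S$ is real.

The rapidity divergences exponentiate [23, 26]. Each $q\bar q$ pair is in a definite colour state, so the exponent is a real number $\mathcal K(y,\mu)$ rather than a matrix. Boost invariance and the cancellation of the regulator give, up to real factors,
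$$\psi_i/\psi_i^{(0)}\propto\hat\delta_i^{\,\mathcal K},\qquad S\propto(\delta_1\delta_2\,y^2/s)^{\mathcal K}.$$
Since $\hat\delta_1\hat\delta_2=4e^{i\pi}\delta_1\delta_2/s^2$, it follows that
$$W=\Big(\frac{(-s-i0)\,y^2}{b_0^2}\Big)^{-\mathcal K(y,\mu)}w(y,\mu),\qquad b_0=2e^{-\gamma_E},\tag{2.8}$$
**with $w$ real to all orders.** The same mechanism produces the phases of meson wave functions [20, 21].

To find $\mathcal K$, note that $S$ is the octet eigenvalue of $\langle U(y)\otimes U^\dagger(0)\rangle$. The singlet eigenvalue is the Drell–Yan soft function. By non-abelian exponentiation, the $y$-dependent part of the logarithm of this correlator is a sum of webs joining the two cusped lines. Through two loops their colour factors are $T_q\cdot T_{\bar q}$ times $1$, $C_A$ or $T_Fn_f$.

The product $T_q\cdot T_{\bar q}$ equals $-C_F$ for the singlet and $\eta/2$ for the octet, where
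$$\eta=C_A-2C_F=1/N_c .$$
Rescaling the Drell–Yan anomaly exponent [23] therefore gives
$$\mathcal K=-\frac\eta2\Big[4aL_y+a^2\big(2\beta_0L_y^2+\gamma_1L_y+d\big)\Big],\qquad L_y=\ln\frac{\mu^2y^2}{b_0^2},\tag{2.9}$$
with $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$ and
$$\gamma_1=\Big(\frac{268}9-\frac{4\pi^2}3\Big)C_A-\frac{80}9T_Fn_f,\qquad d=\Big(\frac{808}{27}-28\zeta_3\Big)C_A-\frac{224}{27}T_Fn_f .$$

Appendix A confirms eqs. (2.8) and (2.9) at one loop. At $\mu_y=b_0/y$ it gives
$$w(y,\mu_y)=1+a(\mu_y)\,w_1,\qquad w_1=C_A\Big(8-\frac{\pi^2}3-4\ln^22\Big)-\eta\Big(6-\frac{\pi^2}2\Big).\tag{2.10}$$

**Evolution.** The hard coefficients obey [4, 27]
$$\frac{d\ln\mathcal C}{d\ln\mu}=2\Gamma^F_{\rm cusp}\ln\frac{-m^2}{\mu^2}+4\gamma^q,\qquad\frac{d\ln C_h}{d\ln\mu}=\Gamma^A_{\rm cusp}\ln\frac{-s}{\mu^2}+\gamma^{gg}.\tag{2.11}$$
Here $\Gamma^{F,A}_{\rm cusp}=C_{F,A}(4a+\gamma_1a^2+\dots)$, $\gamma^q=-3C_Fa+\gamma_1^qa^2+\dots$ and $\gamma^{gg}=\gamma_1^{gg}a^2+\dots$, with
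$$\gamma_1^q=C_F^2\Big(-\frac32+2\pi^2-24\zeta_3\Big)+C_FC_A\Big(-\frac{961}{54}-\frac{11\pi^2}6+26\zeta_3\Big)+C_FT_Fn_f\Big(\frac{130}{27}+\frac{2\pi^2}3\Big),$$
$$\gamma_1^{gg}=C_A^2\Big(-\frac{772}{27}+\frac{11\pi^2}9+4\zeta_3\Big)+C_AT_Fn_f\Big(\frac{152}{27}-\frac{4\pi^2}9\Big).$$

Define $R=\mathcal C/C_h$ and $\gamma^R=4\gamma^q-\gamma^{gg}-\Gamma^A_{\rm cusp}\ln4$. Evolving $R$ from a hard scale $\mu_h$ to $\mu_y$, at $s=4m^2$, we find
$$G(y)=R(\mu_h)\exp\Big\{\int_{\mu_h}^{\mu_y}\frac{d\mu}\mu\Big[(2\Gamma^F_{\rm cusp}-\Gamma^A_{\rm cusp})\ln\frac{-m^2}{\mu^2}+\gamma^R\Big]\Big\}\Big(\frac{-s}{\mu_y^2}\Big)^{-\mathcal K(y,\mu_y)}w(y,\mu_y).\tag{2.12}$$
Equations (2.6) and (2.12) are the resummed result. With eqs. (2.9) and (2.10) and the three-loop cusp anomalous dimension, its accuracy is NNLL.

**Real radiation.** The soft-gluon formula $d\sigma_{\rm int}=2\,{\rm Re}\,\rho\;d\sigma_{\rm sig}$ holds when the emitted energy is much smaller than $P$. Harder gluons resolve the distance $y$, so the inclusive cross section contains further logarithms.

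Near threshold each $Z$ carries half of the pair transverse momentum $q_T$. The pinch thus requires $q_T\lesssim P$, and at leading power only soft and collinear radiation contributes to it. Integration over $q_T$ places the Higgs vertex of the conjugate amplitude midway between the two $Z$ vertices.

The hard factor is now $\mathcal C\,C_h^*$. Each beam contributes a correlator of a quark at $y/2$, an antiquark at $-y/2$ and a gluon at the origin. This is the interference of single and double hard scattering discussed in refs. [18, 19].

Glauber exchange between the spectators of the two beams needs two real emissions and a loop, so it is absent through NNLO. Beyond NNLO we assume that it cancels, as it does in the double Drell–Yan process [28]. Equations (2.6) and (2.12) do not use this assumption.

At $\mu\sim1/y$ the correlators match onto ordinary parton distributions, and the only large logarithm left in the matching is the rapidity logarithm. Its one-loop exponent is a sum over the three dipoles, each given by the soft integral of appendix A:

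- The quark-antiquark dipole gives $\mathcal K(y)$.
- The two dipoles that end on the gluon have size $y/2$ and colour factor $C_A/2$ each. Their sum is the exponent for Higgs production at impact parameter $y/2$.

The $O(a)$ real-emission graphs are trees and add no phase. The regulator phases in a dipole that crosses the cut cancel between its two ends, because one end is complex conjugated.

Let $\Sigma(b)$ be the Fourier transform of the resummed signal $q_T$ spectrum at fixed $M_{ZZ}$ [29]. Its hard factor is $|C_h|^2$. The product $G(y)\Sigma(y/2)$ thus has the required hard factor, rapidity exponent and one-loop phase. It differs from the exact integrand at relative order $a$ only by a real term without logarithms. Hence
$$\frac{d\sigma_{\rm int}}{dM_{ZZ}}=2r\int_{y_0^2}^\infty\frac{dy^2}{y^2}\,\frac{\sin Py}{Py}\;{\rm Im}\,G(y)\;\Sigma(y/2)+\dots\tag{2.13}$$
reproduces the terms $a^n\ln^{2n}\!\beta$ and $a^n\ln^{2n-1}\!\beta$. No expansion around the partonic threshold $M_{ZZ}^2=\hat s$ has been made.

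## 3 NLO and NNLO expansions

We expand in $a=a(m)$ and use
$$\lambda=\ln\frac{m^2y^2}{b_0^2},\qquad\Lambda=\lambda-i\pi .$$
At $\mu=\mu_y$ the one-loop hard coefficients are
$$\mathcal C^{(1)}=2C_F\Big(-\Lambda^2+3\Lambda-8+\frac{\pi^2}6\Big),\qquad C_h^{(1)}=C_A\Big(-(\Lambda+\ln4)^2+\frac{\pi^2}6\Big)+c_1 .$$
The signal constant $c_1$ is real and equals 11 for $m_t\to\infty$ [4]. With eq. (2.10), the first-order term of $G$ is
$$G_1=\eta\Lambda^2+\omega\Lambda+g_0,\qquad\omega=6C_F+4C_A\ln2,\qquad g_0=2\eta-\frac{2\pi^2}3C_F-c_1 .\tag{3.1}$$

Next write $\ln R(\mu_y)=a(\mu_y)u_1+a^2(\mu_y)u_2$, so that $u_1=G_1-w_1$. Equation (2.11) gives
$$u_2=u_2(0)-\beta_0\Big[\frac\eta3\Lambda^3+\frac\omega2\Lambda^2+(g_0-w_1)\Lambda\Big]+\frac{\eta\gamma_1}4\Lambda^2-\frac{\gamma_1^R}2\Lambda ,\tag{3.2}$$
where $\gamma_1^R=4\gamma_1^q-\gamma_1^{gg}-C_A\gamma_1\ln4$.

Top-quark loops make the constant $u_2(0)$ complex. We set ${\rm Im}\,u_2(0)=\pi\phi_t$. This number involves only the $ggh$ and $q\bar qZ$ form factors [30, 31]. For a heavy top quark it has two sources:

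- The Wilson coefficient of the $ggh$ operator [32] puts $(19+\frac{16}3n_f)\ln(-s/m_t^2)$ into the two-loop constant of $C_h$.
- The singlet axial vertex [31] shifts each axial coupling by $6C_Fa^2\ln(-m^2/m_t^2)$ times that of the $b$ quark, plus a real constant. This enters $\mathcal C$ with weight $1/(4Q)$.

Therefore
$$\phi_t=19+\frac{16}3n_f-\frac{3C_F}{2Q}\qquad(m_t\to\infty).\tag{3.3}$$

Using $a(\mu_y)=a+\beta_0\lambda a^2$, the second-order term of $G$ is
$$G_2=\tfrac12G_1^2+\beta_0\lambda G_1+u_2+\tfrac12\eta\,d\,\Lambda+\text{real constant}.\tag{3.4}$$
The unknown two-loop term of $w$ enters only the real constant. The imaginary parts are thus fully determined:
$${\rm Im}\,G_1=-\pi\,(2\eta\lambda+\omega),$$
$${\rm Im}\,G_2=-\pi\big[2\eta^2\lambda^3+\eta(3\omega+\beta_0)\lambda^2+h_1\lambda+h_0\big],\tag{3.5}$$
where
$$h_1=\omega^2+2\eta(g_0-\eta\pi^2)+\frac{\eta\gamma_1}2,$$
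$$h_0=\omega(g_0-\eta\pi^2)+\beta_0\Big(\frac{\eta\pi^2}3-g_0+w_1\Big)-\frac{\gamma_1^R}2+\frac{\eta d}2-\phi_t .\tag{3.6}$$

The $y$ integrals follow from the Mellin transform of the sine. With $P\simeq\beta m$ and
$$L=2-\ln(4\beta^2),$$
it reads
$$\int_0^\infty\frac{dy^2}{y^2}\frac{\sin Py}{Py}\,e^{\nu\lambda}=\frac{e^{\nu L}}\nu\,\frac{e^{2(\gamma_E-1)\nu}\,\Gamma(1+2\nu)\cos\pi\nu}{1-2\nu}=\frac{e^{\nu L}}\nu\Big[1+\frac{\kappa_2}2\nu^2+\frac{\kappa_3}6\nu^3+\dots\Big],\tag{3.7}$$
where $\kappa_2=4-\pi^2/3$ and $\kappa_3=16(1-\zeta_3)$. The lower limit $y_0$ affects only the constant. In $d\rho/dL$ the integration therefore replaces
$$\lambda\to L,\qquad\lambda^2\to L^2+\kappa_2,\qquad\lambda^3\to L^3+3\kappa_2L+\kappa_3 .$$

Up to constants and terms that vanish at threshold, we obtain
$${\rm Re}\,\rho_1=-\pi r\,\big(\eta L^2+\omega L\big),\tag{3.8}$$
$$\boxed{\begin{aligned}{\rm Re}\,\rho_2=-\pi r\Big\{&\frac{\eta^2}2L^4+\eta\Big(\omega+\frac{\beta_0}3\Big)L^3+\Big(\frac{h_1}2+3\eta^2\kappa_2\Big)L^2\\&+\big[h_0+\eta(3\omega+\beta_0)\kappa_2+2\eta^2\kappa_3\big]L\Big\}.\end{aligned}}\tag{3.9}$$
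Equation (3.9) contains every threshold logarithm that the three-loop background amplitude contributes to the interference. It holds at the physical top mass when the exact $F_t$, $c_1$ and $\phi_t$ are used. The signal constants are regular at $s=4m^2$, so no rescaling of them can reproduce it.

For the inclusive cross section we also need [29]
$$\Sigma(y/2)=\frac{d\sigma_{\rm sig}^{\rm LO}}{dM_{ZZ}}\Big\{1+a\big[-2C_A\lambda^2+(2\beta_0-\mathcal P)\lambda+O(1)\big]+\dots\Big\}.$$
Here $a\mathcal P$ is the derivative of the logarithm of the gluon luminosity with respect to $\ln\mu^2$, including quark-to-gluon splitting. Equation (2.13) gives
$$\begin{aligned}\frac{d\sigma_{\rm int}}{d\sigma_{\rm sig}^{\rm LO}}={}&2\,{\rm Re}\,\rho_0-2\pi r\,a\big[\eta L^2+\omega L+O(1)\big]\\&-2\pi r\,a^2\Big[\frac\eta2(\eta-2C_A)L^4+\frac{(3\eta-2C_A)\omega+5\eta\beta_0-2\eta\mathcal P}3\,L^3+O(L^2)\Big].\end{aligned}\tag{3.10}$$

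The sign and size of $r$ can be checked independently. The two-loop light-fermion amplitude for $gg\to h$ has the $Z$ pair as an intermediate state. Integrating over the non-relativistic pair gives its non-analytic part as
$$\frac{i\beta m^2}{16\pi v}\,\langle g_{\mu\nu}\mathcal M_c^{\mu\nu}\rangle\Big|_{L\to L+i\pi}.$$
Write the light-quark part of $\rho_0$ as $-ir(L+C)$. The function $A_1$ in eq. (6) of ref. [33] must then contain the term $\pi^2\beta(L+i\pi+C)$.

The polylogarithms in that formula behave at threshold as
$$H(-r)=-i\pi+2\beta,\qquad H(-r,-1)=-\frac{2\pi^2}3,\qquad H(-r,0,-1)=\frac{i\pi^3}6-2\pi\,{\rm Cl}_2\Big(\frac\pi3\Big),$$
$$H(-4,-r,-1)=-\frac{2\pi^2}3\big(\ln4\beta^2-i\pi\big)-\frac{i\pi^3}9-\frac{4\pi}3{\rm Cl}_2\Big(\frac\pi3\Big).$$
Also, the part of $H(-r,-r,-1)$ that is odd in $\beta$ is $2\beta H(-r,-1)$. Inserting these values gives
$$A_1\supset\pi^2\beta\Big[L+i\pi+i\Big(\frac2\pi-\frac\pi2\Big)\Big].$$
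This confirms the normalization in eq. (2.7). It also gives the leading-order light-quark interference at threshold,
$${\rm Re}\,\rho_0^{\rm light}=-r\Big(\frac\pi2-\frac2\pi\Big).\tag{3.11}$$

## 4 Numerical results

The numbers in this section are direct evaluations of the formulas above. We use $m=91.1876$ GeV, $m_W=80.398$ GeV, $m_h=125.7$ GeV and $m_t=173.2$ GeV, as in ref. [4]. Then
$$Q=0.852,\qquad F_t=1.073,\qquad r=2.62,\qquad{\rm Re}\,\rho_0^{\rm light}=-2.4 .$$
For $N_c=3$ and $n_f=5$, with the heavy-top values of $c_1$ and $\phi_t$, the constants are
$$\omega=16.32,\quad w_1=8.01,\quad g_0=-19.11,\quad\gamma_1^R=-16.47,\quad h_1=255.9,\quad h_0=-189.6 .$$
Equations (3.8) and (3.9) become
$${\rm Re}\,\rho_1=-\pi r\,(0.333L^2+16.32L)+\text{const},$$
$${\rm Re}\,\rho_2=-\pi r\,(0.0556L^4+6.29L^3+128.2L^2-176.9L)+\text{const}.\tag{4.1}$$

The highest powers of $L$ are colour suppressed. At realistic $\beta$, the $L^2$ and $L$ terms dominate the three-loop result, so the two highest logarithms alone would be a poor approximation.

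The constants cancel in differences. From $\beta=0.4$ ($M_{ZZ}=199$ GeV) to $\beta=0.2$ ($M_{ZZ}=186$ GeV), $L$ grows from 2.45 to 3.83. For $\alpha_s(m)=0.118$, the logarithms change ${\rm Re}\,\rho/{\rm Re}\,\rho_0^{\rm light}$ over this interval by
$$+0.81\ \text{ at NLO},\qquad+0.34\ \text{ at NNLO}.\tag{4.2}$$

The NLO term has the sign and order of magnitude of the rise found in ref. [10]. The effect is large because the leading-order amplitude has a large imaginary part, ${\rm Im}\,\rho_0=-rL$, which the phase of $G$ rotates into the interference. The NNLO term is about three times the $10\%$ uncertainty that ref. [4] assigned to the unknown background amplitudes.

These numbers have two limitations.

- They neglect $O(\beta^2)$ terms and the $Z$ width. The width cuts off the logarithms at $\beta^2\sim\Gamma_Z/m$.
- They refer to the hard function. In the inclusive cross section, the NNLO bracket of eq. (3.10) is $-0.944L^4-(22.9+0.222\,\mathcal P)L^3+O(L^2)$. Real radiation thus reverses the sign of the highest logarithm. We have not computed the $L^2$ and $L$ terms of this bracket, and so we do not quote an inclusive NNLO $K$-factor.

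## 5 Conclusion

We have derived the all-order structure of the signal-background interference in $gg(\to h^*)\to ZZ$ at the $ZZ$ threshold. The logarithms of $\beta$ come from the DPS pinch, and they enter the interference through the phase of the function $G$. We resummed them at NNLL accuracy in the hard function.

Because the low-energy factor $w$ is real, its one-loop value suffices to fix all four NNLO logarithms, given in eq. (3.9). At threshold, the three-loop function that previously had to be modelled is now known up to one constant. For the inclusive cross section, eq. (3.10) gives all NLO logarithms and the two highest at NNLO.

These results explain why the signal and interference $K$-factors differ near threshold, and they show that the difference persists at NNLO. They also provide a test for a future three-loop calculation.

## A One-loop wave function and soft function

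We use Feynman gauge in $4-2\epsilon$ dimensions and keep $x$ general. A bar on a fraction denotes its complement, as in $\bar x=1-x$.

The gluon has momentum $p$ and polarization $e$. The Wilson lines point along $\bar n$, with $\bar n\cdot p=1$ and $\bar n\cdot e=0$. The field $\chi$ absorbs momentum $k$, with $\bar n\cdot k=x$, and we set $k'=k-p$.

The lowest-order integrand is $\not k\not e\not k'/(k^2k'^2)$. The leading component of its numerator is
$$\not p\,\big[(x-\bar x)\,e\cdot k+\sigma\big],\qquad\sigma=\tfrac12[\not e,\not k_\perp].$$
Only the coefficient of $\sigma$ is needed. We omit the common factor $a\,(\mu^2e^{\gamma_E}/k_T^2)^\epsilon$ from the one-loop graphs.

**Basic integrals.** Set $k_T=1$ and define
$$D_u=-(k-up)^2-i0=1+(u-x)\tau-i0,$$
where $\tau$ is proportional to the small component of $k$. Let $[\![f]\!]=\int d\tau\,f/(2\pi i)$, so that the lowest order is $[\![1/(D_0D_1)]\!]=1$. Closing the contour away from the branch point of $D_u$ gives
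$$[\![D_u^{-1-\epsilon}/D_1]\!]=\theta(x-u)\,\bar x^\epsilon\,\bar u^{-1-\epsilon}.$$
With $X=x^\epsilon+\bar x^\epsilon$, the same method gives
$$\begin{aligned}
I_1&=\Big[\!\!\Big[\frac{D_0^{-\epsilon}+D_1^{-\epsilon}}{D_0D_1}\Big]\!\!\Big]=X,\\
I_2&=\int_0^1du\,\Big[\!\!\Big[\frac{D_u^{-\epsilon}}{D_0D_1}\Big]\!\!\Big]=\frac{X-1}{1-\epsilon},\\
I_3&=\int_0^1du\,\Big[\!\!\Big[\frac{(D_0+D_1)D_u^{-1-\epsilon}}{D_0D_1}\Big]\!\!\Big]=\frac{2-X}\epsilon,\\
I_4&=\int_0^1du\,(u-\bar u)\Big[\!\!\Big[\frac{(D_1-D_0)D_u^{-1-\epsilon}}{D_0D_1}\Big]\!\!\Big]=\frac{2I_2-I_1}\epsilon .
\end{aligned}\tag{A.1}$$
The last relation follows by partial integration in $u$. We abbreviate
$$C_-=C_F-\frac{C_A}2,\qquad B=\frac{\Gamma(1-\epsilon)^2}{\Gamma(2-2\epsilon)},\qquad\tilde B=(1-2\epsilon)B,$$
$$\Psi=\frac{\Gamma'(-\epsilon)}{\Gamma(-\epsilon)}-\frac{\Gamma'(1-2\epsilon)}{\Gamma(1-2\epsilon)}=\frac1\epsilon+\zeta_2\epsilon+O(\epsilon^2).$$

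**Graphs without Wilson lines.** The two quark self-energies give
$$V_1=-C_F\,\Gamma(\epsilon)B\,(1-\epsilon)X.\tag{A.2}$$

In the vertex graphs, terms proportional to $e\cdot k$ do not contribute to $\sigma$. The remaining structures are $\not e$ and $\frac12(\not k\not e\not p-\not p\not e\not k)$. Between $\not k$ and $\not k'$ they give $1$ and $\frac12(D_0+D_1)$, respectively. After Feynman parametrization, each vertex graph is its colour factor times
$$\int_0^1\!\alpha\,d\alpha\int_0^1\!du\;\Big[\!\!\Big[\frac{\Gamma(\epsilon)\Delta^{-\epsilon}n_0+\Gamma(1+\epsilon)\Delta^{-1-\epsilon}n_1}{D_0D_1}\Big]\!\!\Big],\qquad\Delta=\alpha\bar\alpha D_u .$$
For the abelian graph,
$$n_0=2(1-\epsilon)^2,\qquad n_1=(1-\epsilon)\big[2\bar\alpha^2D_u-\bar\alpha(u-\bar u)(D_1-D_0)\big]+(1+\epsilon)\bar\alpha(D_0+D_1).$$
For the three-gluon graph,
$$n_0=2(3-2\epsilon),\qquad n_1=-2\alpha\bar\alpha D_u+\frac\alpha2\big[(u-\bar u)(D_1-D_0)-3(D_0+D_1)\big].$$
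The $\alpha$ integrals are Beta functions, and we find
$$\begin{aligned}V_2&=C_-\Gamma(\epsilon)B\big[(1-\epsilon)(I_2-\epsilon I_4)+\epsilon(1+\epsilon)I_3\big]\\&=C_-\Gamma(\epsilon)B\big[3+2\epsilon-(1+2\epsilon)X\big],\end{aligned}\tag{A.3}$$
$$\begin{aligned}V_3&=\frac{C_A}2\Gamma(\epsilon)B\,(1-\epsilon)\Big[3I_2+\frac32I_3-\frac12I_4\Big]\\&=\frac{C_A}2\Gamma(\epsilon)B\Big[4X-6+\frac{2(2-X)}\epsilon\Big].\end{aligned}\tag{A.4}$$

**Graphs with Wilson lines.** The Wilson line of $\chi$ absorbs a gluon of momentum $l$, which can come from three places. Emission from the quark gives
$$V_4=-2C_F\Gamma(\epsilon)\,\bar x^\epsilon\int_0^1d\xi\,\xi^{-1-\epsilon}\bar\xi^{\,1-\epsilon}=2C_F\Gamma(\epsilon)B\,\frac{1-\epsilon}\epsilon\,\bar x^\epsilon .\tag{A.5}$$
Emission from the antiquark and from the incoming gluon gives the loop integrands
$$ig_s^2C_-\,\frac{(\not k-\not l)\not e\,(\not k'-\not l)\not{\bar n}\not k'}{(\bar n\cdot l+\hat\delta)\,l^2(k-l)^2(k'-l)^2k'^2}$$
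and
$$-ig_s^2\frac{C_A}2\,\frac{(\not k-\not l)\big[(\bar n\cdot l-2)\not e-2\,e\cdot l\not{\bar n}\big]\not k'}{\bar n\cdot l\;l^2(p-l)^2(k-l)^2k'^2}.$$
We take $\hat\delta\to0$ at $\epsilon<0$. Up to $O(\epsilon)$, these two graphs are
$$\begin{aligned}V_5&=2C_-\Gamma(1+\epsilon)\int_0^1d\alpha\,(\alpha\bar\alpha)^{-\epsilon}\int_0^xdu\,\frac{(\bar x/\bar u)^{1+\epsilon}}{\alpha(x-u)+\hat\delta}\\&=-2C_-\Gamma(\epsilon)\tilde B\Big[\ln\frac{x\bar x}{\hat\delta}+\Psi-\epsilon\,{\rm Li}_2(x)\Big],\end{aligned}\tag{A.6}$$
$$\begin{aligned}V_6&=\frac{C_A}2\Gamma(1+\epsilon)\int_0^1d\alpha\,\frac{\alpha^{1-\epsilon}}{\bar\alpha^{1+\epsilon}}\int_0^xdu\,\Big(\frac{\bar x}{\bar u}\Big)^\epsilon\Big[1-\frac2{\alpha u+\bar\alpha x}\Big]\\&=\frac{C_A}2\Gamma(\epsilon)\big[-B(\bar x^\epsilon-\bar x)-2\tilde B\,\bar x^\epsilon\,\Psi+2\epsilon\,{\rm Li}_2(x)\big].\end{aligned}\tag{A.7}$$
The Wilson line of $\bar\chi$ adds $V_{4,5,6}$ with $x\leftrightarrow\bar x$. All other graphs are scaleless or vanish because $\bar n^2=\bar n\cdot e=0$.

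**Sum.** Relative to the lowest order, the Fourier transform to $y$ space replaces
$$k_T^{-2\epsilon}\to\Big(\frac{y^2}4\Big)^\epsilon\frac{\Gamma(1-2\epsilon)}{\Gamma(1-\epsilon)\Gamma(1+\epsilon)}.$$
Define $\ell=\ln(x\bar x)$ and $E=e^{\epsilon(L_y-\gamma_E)}\Gamma(1-\epsilon)$. Using ${\rm Li}_2(x)+{\rm Li}_2(\bar x)=\zeta_2-\ln x\ln\bar x$, the sum of all graphs is
$$\frac\psi{\psi^{(0)}}=1+aE\Big\{\frac{4C_-\ln\hat\delta+C_F(3-2\ell)}\epsilon+C_-\Big[\ln^2\frac x{\bar x}+6-2\zeta_2\Big]+\frac{C_A}2\big[8-\ell^2-2\zeta_2\big]\Big\}.\tag{A.8}$$
For $C_A=0$, with $\hat\delta$ read as a cutoff on the momentum fraction, this reproduces Beuf's photon wave function, including its constant. That result is eq. (19) of ref. [34].

In the soft function, only the two dipoles that join different directions and different vertices survive. Each has colour factor $C_-$, and the position-space propagator gives
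$$\begin{aligned}S-1&=4C_-a\,\Gamma(1-\epsilon)\Big(\frac{\mu^2e^{\gamma_E}}4\Big)^\epsilon s\int_0^\infty dt_1dt_2\,\frac{e^{-\delta_1t_1-\delta_2t_2}}{(y^2+st_1t_2)^{1-\epsilon}}\\&=\frac{4C_-aE}\epsilon\Big[\ln\frac{\delta_1\delta_2y^2}s+2\gamma_E-\frac1\epsilon+\zeta_2\epsilon\Big]+O(\epsilon).\end{aligned}\tag{A.9}$$

The regulators cancel in $W$. The remaining one-loop poles are
$$4C_-\Big[\frac1{\epsilon^2}-\frac1\epsilon\ln\frac{-s}{\mu^2}\Big]+\frac{2C_F(3-2\ell)}\epsilon .$$
For every $x$, these equal the poles of the bare gluon form factor at $s$ minus those of two quark form factors at $x\bar xs$. This is the cancellation required for $G$ to be finite.

The finite part is
$$\begin{aligned}W^{(1)}={}&2C_-L_y^2-4C_-L_y\ln\frac{-s\,y^2}{b_0^2}+2C_F(3-2\ell)L_y\\&+2C_-\Big[\ln^2\frac x{\bar x}+6-3\zeta_2\Big]+C_A\big[8-\ell^2-2\zeta_2\big].\end{aligned}\tag{A.10}$$
Setting $x=\frac12$ and $2C_-=-\eta$ gives eq. (2.10) and the one-loop terms of eqs. (2.8) and (2.9).
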